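\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Dom}{\mathrm D}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{The c\`adl\`ag Skorokhod problem for maximal monotone operators without interior points}
\author{Claude}
\date{Autonomous unpublished manuscript}

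\begin{document}
\maketitle

\begin{abstract}
We study the Skorokhod problem
\[
dx_t+A(x_t)(dt)+dk^d_t\ni dm_t,\qquad x_t=\Pi(x_{t-}+\Delta m_t),
\]
in a Hilbert space, where $A$ is maximal monotone, $\Pi$ is a generalized projection and $m$ is c\`adl\`ag. It is known to be well posed when the domain of $A$ has interior points. We prove an existence, uniqueness and stability theorem which contains this result and does not need interior points. It covers every closed convex constraint with inputs of finite $p$-variation, $p<2$, and every subdifferential with inputs in $B^{1/2}_{2,1}+\mathrm{BV}$.

We also find the exact moduli of continuity that the input may have, for normal cones, for subdifferentials and for general operators, and we show that interior points are necessary if $m-x$ is to have bounded variation for all inputs.
\end{abstract}

\textbf{AMS Classification subjects}: 34G25, 34A60, 47H05, 47J35.\smallskip

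\textbf{Keywords or phrases}: Skorokhod problem; maximal monotone operators; empty interior; $p$-variation; Young integral.

\section{Introduction}

Throughout, $\HH$ is a separable real Hilbert space, $A$ is a maximal monotone operator on $\HH$, identified with its graph, and $K=\overline{\Dom(A)}$. A \emph{generalized projection} is a nonexpansive map $\Pi:\HH\to K$ which fixes the points of $K$. Given $T>0$ and a c\`adl\`ag input $m$ with $m_0\in K$, we look for c\`adl\`ag functions $x,k$ on $[0,T]$ such that $k_0=0$ and
\begin{equation}\label{SP}
x_t+k_t=m_t,\qquad dk^c_t\in A(x_t)(dt),\qquad x_t=\Pi(x_{t-}+\Delta m_t).
\end{equation}
When $k$ has bounded variation, $k^c$ is its continuous part and the inclusion means that $\ip{x_t-z}{dk^c_t-w\,dt}$ is a nonnegative measure for each $(z,w)\in A$. We then speak of a \emph{BV solution}.

The main theorem of Maticiuc, R\u a\c scanu, S\l omi\'nski and Topolewski \cite{MRST} gives a unique BV solution for every c\`adl\`ag input, under the assumption
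\begin{equation}\label{int}
\Int\Dom(A)\neq\emptyset .
\end{equation}
It extends results of Tanaka \cite{Ta}, R\u a\c scanu \cite{Ra} and C\'epa \cite{Ce}. As noted in \cite{MRST}, assumption \eqref{int} is restrictive in infinite dimension. It excludes the positive cones of $\ell^2$ and $L^2$, compact constraints, and the Laplacian.

We prove that \eqref{int} is necessary for that theorem: if it fails, a generic continuous input has no BV solution (Theorem \ref{thm:int}). We therefore replace the total variation of $k$ by a weaker quantity. Our main result, Theorem \ref{thm:main}, gives existence, uniqueness and local H\"older stability for every $A$ and every $\Pi$, on a space of inputs which depends on $A$. Under \eqref{int} it reduces to the theorem of \cite{MRST}. Without \eqref{int} it covers, for instance,
\begin{itemize}
\item the normal cone $A=\partial I_K$ of any closed convex set, with any c\`adl\`ag input of finite $p$-variation, $p<2$, and with constants independent of $K$, $\Pi$ and the dimension;
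\item any subdifferential $A=\partial\varphi$, with any input in $B^{1/2}_{2,1}+\mathrm{BV}$, in particular with any H\"older input of exponent greater than $1/2$.
\end{itemize}

These ranges are optimal. Call \emph{modulus} a continuous, concave, nondecreasing function $\omega:\RR^+\to\RR^+$ vanishing exactly at $0$, and call \emph{clock} a nondecreasing function $\tau:[0,T]\to\RR^+$. Consider the c\`adl\`ag inputs such that
\begin{equation}\label{mod}
|m_t-m_s|\le\omega(\tau_t-\tau_s),\qquad 0\le s\le t\le T,
\end{equation}
and the conditions
\[
(\mathrm D)\quad\int_0^1\frac{\omega(\delta)}{\delta^{3/2}}\,d\delta<\infty,
\qquad\qquad
(\mathrm L)\quad\sup_{\delta>0}\frac{\omega(\delta)}{\delta}<\infty .
\]
For $\omega(\delta)=\delta^{1/p}$, the clock $\tau_t=t$ describes H\"older inputs and arbitrary clocks describe inputs of finite $p$-variation. We obtain the following table.
\begin{center}
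\begin{tabular}{lcc}
\hline
class of operators & $\tau_t=t$ & arbitrary clock\\
\hline
normal cones & (D) & (D)\\
subdifferentials & (D) & (L)\\
maximal monotone operators & (L) & (L)\\
\hline
\end{tabular}
\end{center}
If the indicated condition holds, the problem is uniquely solvable for every operator in the class, every $\Pi$ and every input satisfying \eqref{mod} (Corollary \ref{cor:cases} and the comment after it). If it fails and $\dim\HH=\infty$, there are an operator in the class and an input satisfying \eqref{mod} along \emph{all} of whose step approximations the solutions blow up (Theorem \ref{thm:expl}). This optimality concerns classes of operators; we do not claim that our space of inputs is the largest possible one for each individual $A$.

Section 2 contains the main theorem and Section 3 the converse results. The integral that we use is constructed in the Annexes.

We write $\DD$ for the c\`adl\`ag functions $[0,T]\to\HH$, $\|\cdot\|_T$ for the uniform norm, $\OO_k(I)$ for the oscillation of $k$ on $I$, and $\Var(k)$ for the total variation. The $p$-variation is $V_p(k)=\sup(\sum|k_{t_i}-k_{t_{i-1}}|^p)^{1/p}$, and $\Var_q(k)=\sup\sum q(k_{t_i}-k_{t_{i-1}})$ for a seminorm $q$. A step function is a piecewise constant element of $\DD$ with finitely many jumps. The $n$th dyadic partition is $\pi_n=\{iT2^{-n}:0\le i\le 2^n\}$. For $J_\eta$, $A_\eta$, $A^0$ and $S(t)$ see Annex \ref{ann:mm}.

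\subsection{Survey of earlier results for domains with empty interior}

For normal cones, inputs of bounded variation are covered by Moreau's sweeping process \cite{Mo}; see \cite{RS} for prescribed jumps. The results for rougher inputs in \cite{CMR,KMR} use interior points. Falkowski and S\l omi\'nski \cite{FS} proved Lipschitz estimates in $p$-variation for orthants of $\RR^d$. Garrido, P\'erez-Aros and Staudigl \cite{GPS} removed \eqref{int} for It\^o equations in $\RR^d$ by passing to the relative interior, which may be empty in infinite dimension.

There are two closer works. R\u a\c scanu \cite{Ra} (see also \cite{BR}) treats continuous inputs with values in a smaller space $X\subset\HH$, under an inequality which bounds $k$ in $\mathrm{BV}([0,T];X^*)$. Our inequality \eqref{gauge} is his. Bechtold and Wichmann \cite{BW} treat $\HH$-valued inputs in $B^\gamma_{r,\infty}$, with $r>2$ and $\gamma>\frac12+\frac1r$, for single-valued coercive operators on a compact Gelfand triple. They suggest that $B^\gamma_{2,\infty}$, $\gamma>\frac12$, should suffice. The endpoint space $B^{1/2}_{2,1}$ contains all these spaces, and we allow multivalued operators and jumps, without compactness. On the other hand, the operators of \cite{BW} may depend on time and need only be locally monotone.

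The coupling of an energy estimate with a quadratic estimate of time increments appears in \cite{BW}. Our space of inputs is modelled on the duality between the spaces $U^2$ and $V^2$ \cite{HHK}, an endpoint form of Young's integral \cite{Yo}. The uniqueness proof combines Tanaka's inequality, as used in \cite{MRST}, with B\'enilan's comparison of integral solutions \cite{Be}.

\section{The Skorokhod problem without interior points}

\begin{definition}
A \emph{gauge} for $A$ is a triple $(a,c,q)$, where $a\in\HH$, $c>0$ and $q$ is a continuous seminorm on $\HH$, such that
\begin{equation}\label{gauge}
q(v)\le\ell(u,v):=\ip{v}{u-a}+c(1+|u|^2),\qquad (u,v)\in A.
\end{equation}
Every gauge is said to be of \emph{type $0$}. It is of \emph{type $1$} if, for some $\sigma\ge0$,
\begin{equation}\label{sector}
\ip{v}{z-u}\le\sigma(1+|u|+|z|)\big(\ell(u,v)+\ell(z,w)\big),\qquad (u,v),(z,w)\in A,
\end{equation}
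and of \emph{type $2$} if \eqref{sector} holds without the term $\ell(z,w)$.
\end{definition}

The seminorm $q=0$ is allowed. Inequality \eqref{sector} is a nonlinear analogue of the sector condition for bilinear forms.

\begin{example}\label{ex}
$(a)$ Assume \eqref{int} and let $a\in\Int\Dom(A)$. Then $A$ is bounded by some $M$ on a ball $\overline{B(a,r_0)}\subset\Dom(A)$. Testing monotonicity at $a+r_0v/|v|$ gives
$r_0|v|\le\ip{v}{u-a}+M|u-a|+r_0M$. Hence there is a gauge with $q=r_0|\cdot|$.

$(b)$ Let $A=\partial I_K+B$, where $K$ is any nonempty closed convex set and $B:\HH\to\HH$ is monotone and continuous. Fix $a\in K$. By $(a)$ applied to $B$, and since $\ip{v-Bu}{u-a}\ge0$, we have $r_0|Bu|\le\ell(u,v)$ for suitable $r_0,c$. Also $\ip{v}{z-u}\le\ip{Bu}{z-u}$ for $z\in K$. So $(a,c,0)$ is a gauge of type $2$.

$(c)$ Let $V\subset\HH\subset V^*$ be a Gelfand triple with $(V,\|\cdot\|)$ reflexive, and let $\varphi$ be proper, convex and lower semicontinuous on $V$. Let $B:V\to V^*$ be monotone and hemicontinuous, with
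\[
\ip{Bu}{u}\ge c_1\|u\|^r-c_2(1+|u|^2),\qquad\|Bu\|_{V^*}\le c_2(1+\|u\|^{r-1}),
\]
where $r>1$ and $c_1>0$. Then $Au=(Bu+\partial\varphi(u))\cap\HH$ is maximal monotone, because $\lambda I+B+\partial\varphi$ is coercive, hence onto $V^*$, for large $\lambda$ \cite[Chapter 2]{Bar}. Fix $a$ with $\varphi(a)<\infty$. As $\varphi$ has a continuous affine minorant, Young's inequality gives
$\ell(u,v)\ge1+\frac{c_1}2\|u\|^r+|\varphi(u)|$ for $c$ large. Moreover
\[
\ip{v}{z-u}\le C(1+\|u\|^r+\|z\|^r)+\varphi(z)-\varphi(u).
\]
So $(a,c,0)$ is a gauge of type $1$. The choice $V=\HH$, $B=0$, $r=2$ gives every subdifferential on $\HH$.

$(d)$ Let $A$ be arbitrary. Choose $(z_i,w_i)\in A$, $i\ge1$, with $\{z_i\}$ dense in $K$. Choose $\alpha_i>0$ with $\alpha_1=\sum_{i\ge2}\alpha_i=\frac12$ and $\sum\alpha_i(1+|z_i|)(1+|w_i|)<\infty$. Put
\[
a=\sum\alpha_iz_i,\qquad q(v)=\sum\alpha_i|\ip{v}{z_i-z_1}| .
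\]
For $(u,v)\in A$ the numbers $\ell_i=\ip{v-w_i}{u-z_i}$ are nonnegative, so
\[
|\ip{v}{z_i-z_1}|\le\ell_1+\ell_i+|w_1||u-z_1|+|w_i||u-z_i| .
\]
Thus $q(v)\le\sum\alpha_i\ell_i+C(1+|u|)\le\ip{v}{u-a}+C'(1+|u|)$, and $(a,c,q)$ is a gauge for $c$ large.
\end{example}

For the rest of this section fix a gauge of type $\nu\in\{0,1,2\}$. Let $\PP$ be the family $\{\pi_0\}$ if $\nu=0$, the family $\{\pi_n:n\ge0\}$ if $\nu=1$, and the family of all finite partitions of $[0,T]$ if $\nu=2$. For $k,h\in\DD$ put
\begin{gather*}
[k]=\sup_{\{t_i\}\in\PP}\Big(\sum_i\OO_k([t_{i-1},t_i])^2\Big)^{1/2},\qquad N(k)=[k]+\Var_q(k),\\
\|h\|_*=\sup\Big\{\sum_{0<r\le T}\ip{h_r}{\Delta\kappa_r}:\ \kappa\text{ a step function},\ N(\kappa)\le1\Big\}.
\end{gather*}
For $\nu=2$ we have $[k]=V_2(k)$. Both $N$ and $\|\cdot\|_*$ are lower semicontinuous under pointwise convergence. Testing with a single jump shows that $\|h\|_T\le C\|h\|_*$.

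The \emph{space of inputs} $\MM$ is the linear space of all $m\in\DD$ for which there are step functions $h^n$ with $\|h^n-m\|_*\to0$. To describe it, let
\[
Q=\{e\in\HH:\ip{e}{v}\le q(v)\text{ for all }v\in\HH\}.
\]
This set is bounded, and $q(v)=\max_{e\in Q}\ip ev$ by the Hahn--Banach theorem. Let $X$ be the span of $Q$, normed so that $Q$ is its unit ball, and let $\HH_0$ be the closed span of $K-K$. By $B^{1/2}_{2,1}$ we mean the continuous functions $m$ with
\[
\int_0^T\frac{\omega_2(\delta)}{\delta^{3/2}}\,d\delta<\infty,\qquad
\omega_2(\delta)^2=\sup_{0<s\le\delta}\int_0^{T-s}|m_{t+s}-m_t|^2dt .
\]
The next proposition is proved in Annex \ref{ann:inputs}.

\begin{proposition}\label{prop:inputs}
A function $m\in\DD$ belongs to $\MM$ in each of the following cases:
\begin{itemize}
\item[$(j)$] $m$ is c\`adl\`ag with values in $X$;
\item[$(jj)$] the gauge is that of Example \ref{ex}$(d)$, $\Var(m)<\infty$, and $m^c$ has increments in $\HH_0$;
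\item[$(jjj)$] $\nu\ge1$, and $\Var(m)<\infty$ or $m\in B^{1/2}_{2,1}$;
\item[$(jv)$] $\nu=2$, and \eqref{mod} holds with some clock and a modulus satisfying $(\mathrm D)$.
\end{itemize}
If $\nu=2$, $1\le p<2$ and $V_p(m)<\infty$, then $\|m-m_0\|_*\le C_pV_p(m)$, where $C_p$ depends only on $p$, and $m$ is a $\|\cdot\|_*$-limit of step functions $h^n$ with $h^n_0=m_0$ and $V_p(h^n)\le V_p(m)$.
\end{proposition}

For $m\in\MM$ and $k\in\DD$ with $N(k)<\infty$, Lemma \ref{lem:integral} defines the integral $\int_s^t\ip{m}{dk}$ over $(s,t]$ as a limit of Riemann sums, and bounds it by $\|m\|_*N(k)$. We set
\[
G_{m,k}(s,t;z)=\int_s^t\ip{m_r-z}{dk_r}-\tfrac12|k_t|^2+\tfrac12|k_s|^2 .
\]
If $\Var(k)<\infty$ and $x=m-k$, the chain rule for $|k|^2$ gives
\begin{equation}\label{G}
G_{m,k}(s,t;z)=\int_s^t\ip{x_r-z}{dk^c_r}+\sum_{s<r\le t}g_r(z),\qquad
g_r(z)=\ip{x_r-z}{\Delta k_r}+\tfrac12|\Delta k_r|^2 .
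\end{equation}

\begin{definition}\label{def:sol}
Let $m\in\MM$ and $m_0\in K$. A pair $x,k\in\DD$ is a \emph{solution} of \eqref{SP} if
\begin{itemize}
\item[$(i)$] $x+k=m$, $k_0=0$ and $N(k)<\infty$;
\item[$(ii)$] $x_t=\Pi(x_{t-}+\Delta m_t)$ for $0<t\le T$; in particular $x_t\in K$;
\item[$(iii)$] $G_{m,k}(s,t;z)\ge\int_s^t\ip{x_r-z}{w}\,dr$ for all $s\le t$ and $(z,w)\in A$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:equiv}
If $m\in\MM$ and $\Var(k)<\infty$, then $(x,k)$ is a solution if and only if it is a BV solution.
\end{proposition}

\begin{proof}
Put $\xi=x_{r-}+\Delta m_r=x_r+\Delta k_r$. Under $(ii)$,
\begin{equation}\label{jump}
g_r(z)=\tfrac12|\xi-z|^2-\tfrac12|\Pi(\xi)-z|^2\ge0,\qquad z\in K.
\end{equation}
By \eqref{G}, condition $(iii)$ says that the measure $\ip{x_r-z}{dk^c_r-w\,dr}+\sum_rg_r(z)\delta_r$ is nonnegative. Its atomic part is nonnegative, so this holds exactly when its nonatomic part is nonnegative.
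\end{proof}

We begin with a step input $h$, with $h_0\in K$ and jump times $r_1<\dots<r_d$. Put $r_0=0$, and call the intervals $[r_j,r_{j+1})$, $j<d$, and $[r_d,T]$ its \emph{stages}. The \emph{elementary solution} is given by
\[
x_0=h_0,\qquad x_{r_j}=\Pi(x_{r_j-}+\Delta h_{r_j}),\qquad x_t=S(t-r_j)x_{r_j}\ \text{ on the $j$th stage},
\]
and $k=h-x$. Without \eqref{int}, $k$ may have infinite variation. We therefore use the regularization
\[
x^\eta_t=S(t-r_j)J_\eta x_{r_j}\ \text{ on the $j$th stage},\qquad k^\eta=h-x^\eta .
\]
It satisfies $x^\eta_t\in\Dom(A)$, $\Var(k^\eta)<\infty$ and $d(k^\eta)^c_t=A^0x^\eta_t\,dt$, and $\|x^\eta-x\|_T\to0$ as $\eta\to0$. Let $g^\eta_r$ be the jump terms in \eqref{G} for $(x^\eta,k^\eta)$. There are only $d$ jumps, and the elementary solution satisfies \eqref{jump}. Hence
\begin{equation}\label{defect}
\lim_{\eta\to0}\ \sum_r\sup_{z\in Z}g^\eta_r(z)^-=0\qquad\text{for every bounded }Z\subset K .
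\end{equation}

The following inequality bounds a sum of squared increments by a single integral against the input.

\begin{lemma}\label{lem:incr}
Let $h$ be a step function, let $\kappa\in\DD$ have bounded variation, and put $y=h-\kappa$. Let $(s_i,t_i]$ be finitely many disjoint intervals with $s_i>0$, such that the numbers $\Omega_i=\OO_\kappa([s_i,t_i])$ satisfy $\sum\Omega_i^2\le2[\kappa]^2$. Then
\[
\frac12\sum_i|\kappa_{t_i}-\kappa_{s_i}|^2+\sum_iG_{h,\kappa}(s_i,t_i;y_{s_i})\le3\|h-h_0\|_*N(\kappa).
\]
\end{lemma}

\begin{proof}
Expanding the definition of $G$ gives
\[
\tfrac12|\kappa_t-\kappa_s|^2+G_{h,\kappa}(s,t;y_s)=\int_s^t\ip{h_r-h_s}{d\kappa_r}.
\]
Let $\mu_r=\sum_i(\kappa_r-\kappa_{t_i})\mathbf 1_{[s_i,t_i)}(r)$. Then
\[
d\mu=\sum_i\big(\mathbf 1_{(s_i,t_i]}\,d\kappa-(\kappa_{t_i}-\kappa_{s_i})\delta_{s_i}\big),
\]
so the left side of the asserted inequality equals $\int_0^T\ip{h-h_0}{d\mu}$. It remains to show that $N(\mu)\le3N(\kappa)$. Clearly $\Var_q(\mu)\le2\Var_q(\kappa)$.

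Let $r<r'$ lie in an interval $[s,t]$. If they belong to the same $[s_i,t_i)$, then $\mu_{r'}-\mu_r=\kappa_{r'}-\kappa_r$. Otherwise, either $\mu_r=0$ or $|\mu_r|\le\Omega_i$ for an $i$ with $t_i\in(s,t]$; and either $\mu_{r'}=0$ or $|\mu_{r'}|\le\Omega_j$ for a $j$ with $s_j\in(s,t]$. Thus
\[
\OO_\mu([s,t])^2\le\OO_\kappa([s,t])^2+2\sum_{t_i\in(s,t]}\Omega_i^2+2\sum_{s_j\in(s,t]}\Omega_j^2 .
\]
Summing over a partition in $\PP$ gives $[\mu]^2\le[\kappa]^2+4\sum\Omega_i^2\le9[\kappa]^2$.
\end{proof}

\begin{lemma}[A priori estimate]\label{lem:apriori}
For each $m\in\MM$ there are $\eps_0,C_0>0$ with the following property. If $h$ is a step function with $h_0\in K$ and $\|h-m\|_*\le\eps_0$, then $N(k^\eta)\le C_0$ for all sufficiently small $\eta$. Moreover the elementary solution is a solution, and $N(k)\le C_0$.
\end{lemma}

\begin{proof}
First, $a+Q\subset K$. Indeed, if $u\in a+Q$, then \eqref{gauge} at $(J_\eta u,A_\eta u)$ gives $|u-J_\eta u|^2\le\eta c(1+|J_\eta u|^2)\to0$.

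Write $y=x^\eta$, $\kappa=k^\eta$, $v_r=A^0y_r$ and $\lambda_r=\ell(y_r,v_r)\ge0$. Let
$Z=(a+Q)\cup\{z\in K:|z|\le\|x\|_T+1\}$. Take $\eta$ so small that $\|y-x\|_T\le1$ and the sum in \eqref{defect} is at most $1$. Below, $C$ denotes constants which may depend on $m$, but not on $h$ or $\eta$.

\textbf{Step 1: energy.} Put $\Lambda_t=\int_0^t\lambda_r\,dr+\sum_{r\le t}q(\Delta\kappa_r)$, so that $\Var_q(\kappa)\le\Lambda_T$. Since
$g^\eta_r(a)-q(\Delta\kappa_r)=\min_{e\in Q}g^\eta_r(a+e)$, formula \eqref{G} yields
\[
G_{h,\kappa}(0,t;a)\ge\Lambda_t-1-c\int_0^t(1+|y_r|^2)\,dr .
\]
Let $W=\sup_t|\int_0^t\ip{h-a}{d\kappa}|$. As $|\kappa_0|\le1$,
\[
\tfrac12|\kappa_t|^2+\Lambda_t\le W+\tfrac32+c\int_0^t(1+2|h_r|^2+2|\kappa_r|^2)\,dr .
\]
By Gronwall's lemma there is $C_1=C_1(c,T)$ such that
\[
E:=\|\kappa\|_T^2+\Lambda_T\le C_1(1+\|h\|_T^2+W).
\]
Set $\eps_0=1/(8C_1)$ and fix a step function $\bar h$ with $\|\bar h-m\|_*\le\eps_0$. Splitting $h-a=(\bar h-a)+(h-\bar h)$ gives $W\le C\|\kappa\|_T+2\eps_0N(\kappa)$. Hence $E\le C+\frac12E+\frac14N(\kappa)$. Together with $N(\kappa)\le[\kappa]+E$, this gives
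\begin{equation}\label{energy}
E+N(\kappa)\le C(1+[\kappa]).
\end{equation}

\textbf{Step 2: increments.} We claim that
\begin{equation}\label{quad}
[\kappa]^2\le C\big(1+N(\kappa)+E^{3/2}\big).
\end{equation}
For $\nu=0$ this follows from $[\kappa]\le2\|\kappa\|_T$. For $\nu\ge1$, \eqref{G} and \eqref{sector} give
\begin{equation}\label{lower}
-G_{h,\kappa}(s,t;y_s)\le\sigma(1+2\|y\|_T)\Big(\int_s^t\lambda_r\,dr+(t-s)\lambda_s\Big)+\sum_{s<r\le t}g_r^\eta(y_s)^-,
\end{equation}
where the term $(t-s)\lambda_s$ is absent if $\nu=2$. Note that $y_s\in Z$ and $\|y\|_T\le C+E^{1/2}$.

If $\nu=2$, Lemma \ref{lem:incr} applies to every finite family of disjoint intervals with $s_i>0$. With \eqref{lower} it gives
\begin{equation}\label{family}
\sum_i|\kappa_{t_i}-\kappa_{s_i}|^2\le C\big(1+N(\kappa)+E^{3/2}\big).
\end{equation}
By right continuity at $0$, the supremum of the left side is $[\kappa]^2$.

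If $\nu=1$, let $I_1,\dots,I_{2^n}$ be the closed intervals of $\pi_n$, of length $\delta$. For $i\ge2$ choose $s_i$ in the interior of $I_{i-1}$ with $\delta\lambda_{s_i}\le\int_{I_{i-1}}\lambda_r\,dr$, and let $t_i\in I_i$ be arbitrary. Restrict $i$ to one parity. Then the intervals $(s_i,t_i]$ are disjoint, and
\[
\sum_i\Omega_i^2\le2\sum_i\big(\OO_\kappa(I_{i-1})^2+\OO_\kappa(I_i)^2\big)\le2[\kappa]^2,\qquad
\sum_i(t_i-s_i)\lambda_{s_i}\le2\Lambda_T .
\]
So \eqref{family} holds for each parity, uniformly in $n$ and in the $t_i$. Now \eqref{quad} follows from $\OO_\kappa(I_1)\le2\|\kappa\|_T$ and $\OO_\kappa(I_i)\le2\sup_{t\in I_i}|\kappa_t-\kappa_{s_i}|$.

\textbf{Step 3: conclusion.} By \eqref{energy} and \eqref{quad}, $[\kappa]^2\le C(1+[\kappa])^{3/2}$. Since $[\kappa]\le\Var(\kappa)<\infty$, this bounds $[\kappa]$, and then \eqref{energy} gives $N(\kappa)\le C_0$. Lower semicontinuity gives $N(k)\le C_0$.

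The elementary solution satisfies $(ii)$ by construction. For $(z,w)\in A$, monotonicity and \eqref{G} give
\[
G_{h,\kappa}(s,t;z)\ge\int_s^t\ip{y_r-z}{w}\,dr-\sum_rg^\eta_r(z)^- .
\]
Letting $\eta\to0$ proves $(iii)$.
\end{proof}

\begin{lemma}[Tanaka's inequality]\label{lem:tanaka}
Let $(x,k)$ be a solution with input $m\in\MM$, and let $(\hat x,\hat k)$ be the elementary solution with step input $h$. Then
\[
\tfrac12|k_t-\hat k_t|^2\le\int_0^t\ip{m-h}{d(k-\hat k)},\qquad 0\le t\le T.
\]
\end{lemma}

\begin{proof}
Write $y=\hat x^\eta$, $\kappa=\hat k^\eta$, $v=A^0y$, and consider the c\`adl\`ag function
\[
F_t=\tfrac12|k_t-\kappa_t|^2-\int_0^t\ip{m-h}{d(k-\kappa)} .
\]
Let $[s,t]$ lie in one stage of $h$ and let $s=s_0<\dots<s_n=t$. Apply $(iii)$ on $[s_{i-1},s_i]$ with $(z,w)=(y_{s_i},v_{s_i})$, add the inequalities, and let the mesh tend to $0$. On $[s,t]$ the function $v$ is bounded and right continuous, and $\dot y=-v$ a.e. Summation by parts shows that
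\[
\sum_i\ip{y_{s_i}}{k_{s_i}-k_{s_{i-1}}}\longrightarrow\ip yk\Big|_s^t+\int_s^t\ip kv\,dr .
\]
Therefore
\[
\int_s^t\ip m{dk}-\Big(\ip yk+\tfrac12|k|^2\Big)\Big|_s^t-\int_s^t\ip kv\,dr
\ge\int_s^t\ip{x-y}{v}\,dr=\int_s^t\ip xv\,dr+\tfrac12|y|^2\Big|_s^t .
\]
Since $x+k=m$ and $d\kappa=v\,dr$, this reads $\frac12|k+y|^2\big|_s^t\le\int_s^t\ip m{d(k-\kappa)}$. As $k+y=k-\kappa+h$ and $h$ is constant on $[s,t]$, we get $F_t\le F_s$.

At a jump time $r$ of $h$, put $e=\Delta k_r-\Delta\kappa_r$. By Lemma \ref{lem:integral},
\[
\Delta F_r=-\ip{x_r-y_r}{e}-\tfrac12|e|^2=\tfrac12|x_r-y_r|^2-\tfrac12|x_r-y_r+e|^2 .
\]
As $\eta\to0$ this tends to $\frac12|\Pi(\xi)-\Pi(\hat\xi)|^2-\frac12|\xi-\hat\xi|^2\le0$, where $\xi=x_{r-}+\Delta m_r$ and $\hat\xi=\hat x_{r-}+\Delta h_r$. Also $F_0\to0$. Thus $\limsup_{\eta\to0}F_t\le0$. Lemma \ref{lem:apriori}, with $h$ in place of $m$, bounds $N(\kappa)$ for small $\eta$. So Lemma \ref{lem:integral}$(jjj)$ allows the passage to the limit in the integral.
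\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $A$ be a maximal monotone operator with a gauge of type $\nu\in\{0,1,2\}$, and let $\Pi$ be a generalized projection.
\begin{itemize}
\item[$(j)$] For every $m\in\MM$ with $m_0\in K$, problem \eqref{SP} has a unique solution. For a step input it is the elementary solution.
\item[$(jj)$] Solutions with inputs $m,\hat m\in\MM$ satisfy
\begin{equation}\label{stab}
\|k-\hat k\|_T^2\le2\|m-\hat m\|_*\big(N(k)+N(\hat k)\big).
\end{equation}
\item[$(jjj)$] $N(k)$ is a locally bounded function of the input. Consequently $m\mapsto(x,k)$ is locally $\frac12$-H\"older continuous from $\|\cdot\|_*$ to the uniform norm.
\end{itemize}
\end{theorem}

\begin{proof}
Take step functions $h^n$ with $\|h^n-m\|_*\to0$. After adding constants that tend to $0$, we may assume $h^n_0=m_0$. By Lemma \ref{lem:apriori}, the elementary solutions $(x^n,k^n)$ are solutions, with $N(k^n)\le C_0$ for large $n$. Lemma \ref{lem:tanaka} then gives
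\[
\|k^n-k^{n'}\|_T^2\le4C_0\|h^n-h^{n'}\|_* .
\]
So $(x^n,k^n)$ converges uniformly to a c\`adl\`ag pair $(x,k)$ with $N(k)\le C_0$. Conditions $(i)$ and $(ii)$ pass to the uniform limit, and $(iii)$ does so by Lemma \ref{lem:integral}$(jjj)$.

If $(\tilde x,\tilde k)$ is any solution with input $m$, Lemma \ref{lem:tanaka} gives
$\|\tilde k-k^n\|_T^2\le2\|m-h^n\|_*(N(\tilde k)+C_0)\to0$. This proves $(j)$.

Approximating $\hat m$ in the same way extends the inequality of Lemma \ref{lem:tanaka} to two arbitrary solutions, which gives \eqref{stab}. Finally, if $\|\hat m-m\|_*<\eps_0$, the step approximations of $\hat m$ are eventually within $\eps_0$ of $m$, so $N(\hat k)\le C_0$.
\end{proof}

\begin{remark}
The solution does not depend on the gauge or on $\nu$. Indeed, the average of two gauges is a gauge of the larger of the two types, and its seminorm $N$ dominates one half of each of the original ones. If $m$ belongs to both spaces of inputs, the solution for the average is thus a solution for both gauges.
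\end{remark}

\begin{corollary}\label{cor:cases}
Let $m\in\DD$, $m_0\in K$, and let $\Pi$ be any generalized projection. Problem \eqref{SP} has a unique solution in each of the following cases:
\begin{itemize}
\item[$(j)$] \eqref{int} holds; the solutions are then exactly the BV solutions;
\item[$(jj)$] $A$ is a normal cone, or is as in Example \ref{ex}$(b)$, and $m$ satisfies \eqref{mod} with some clock and with $(\mathrm D)$; this holds if $V_p(m)<\infty$ for some $p<2$;
\item[$(jjj)$] $A$ is a subdifferential, or is as in Example \ref{ex}$(c)$, and $m\in B^{1/2}_{2,1}+\mathrm{BV}$; this holds if $m$ satisfies \eqref{mod} with $\tau_t=t$ and with $(\mathrm D)$;
\item[$(jv)$] $A$ is arbitrary, $\Var(m)<\infty$, and $m^c$ has increments in $\HH_0$.
\end{itemize}
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:main}, Example \ref{ex} and Proposition \ref{prop:inputs}. In case $(j)$ we have $X=\HH$ and $N$ is equivalent to $\Var$, so $\MM=\DD$, the norm $\|\cdot\|_*$ is equivalent to $\|\cdot\|_T$, and Proposition \ref{prop:equiv} applies.
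\end{proof}

Case $(j)$ is the theorem of \cite{MRST}. The last condition in $(jv)$ is only a normalization. By maximality $Au+\HH_0^\perp=Au$, so for a general input of bounded variation one removes the $\HH_0^\perp$-component of the increments of $m^c$, solves the problem, and adds that component to $k$.

\begin{corollary}
Let $A=\partial I_K$ and $1\le p<2$. There is a constant $C_p$, depending only on $p$, such that for inputs of finite $p$-variation
\begin{gather*}
V_p(k)\le C_pV_p(m),\\
\|k-\hat k\|_T^2\le C_p\big(|m_0-\hat m_0|+V_p(m-\hat m)\big)\big(V_p(m)+V_p(\hat m)\big).
\end{gather*}
\end{corollary}

\begin{proof}
Take $q=0$ and $\nu=2$, so that $N=V_2\le V_p$. Here $S(t)$ is the identity. For a step input $h$, the function $k$ is a step function, and $G_{h,k}(s,t;x_s)\ge0$ because $(x_s,0)\in A$. Lemma \ref{lem:incr} gives $V_2(k)\le6\|h-h_0\|_*\le C_pV_p(h)$. Restarting the problem at time $s$, we see that $|k_t-k_s|$ is at most $C_p$ times the $p$-variation of $h$ on $[s,t]$. Summing $p$th powers gives $V_p(k)\le C_pV_p(h)$. The last assertion of Proposition \ref{prop:inputs} extends this to $m$. The second inequality now follows from \eqref{stab}.
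\end{proof}

\begin{example}
\textbf{1.} In \cite{MRST} the system $dx^i+(x^i+x^{i+1})\,dt+dk^i=dm^i$, $i\ge1$, is solved in $\ell^2$ under finitely many constraints $x^i\ge0$. By Corollary \ref{cor:cases}$(jj)$, all coordinates may be constrained if $V_p(m)<\infty$ for some $p<2$.

\textbf{2.} On $\HH=L^2(U)$, with $U\subset\RR^d$ open, let $\varphi(u)=\frac12\int|\nabla u|^2$ for nonnegative $u\in H^1_0(U)$, and $\varphi=+\infty$ otherwise. Corollary \ref{cor:cases}$(jjj)$ solves the parabolic obstacle problem path by path for an $L^2(U)$-valued fractional Brownian motion of Hurst index greater than $1/2$. No further spatial regularity of the noise is needed.
\end{example}

\section{Optimality of the assumptions}

\subsection{Solutions of bounded variation}

\begin{theorem}\label{thm:int}
Fix $u_0\in K$ and let $\mathcal C$ be the complete metric space of continuous inputs starting at $u_0$, with the uniform distance. If $\Int\Dom(A)=\emptyset$, the inputs that admit a BV solution form a meagre subset of $\mathcal C$. Hence \eqref{int} holds if and only if every c\`adl\`ag input starting in $K$ admits a BV solution.
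\end{theorem}

\begin{proof}
Let $\mathcal C_n$ be the set of $m\in\mathcal C$ having a BV solution with $\Var(k)\le n$; such a solution is continuous. Suppose that $\mathcal C_n$ is dense in the open ball of centre $\bar m$ and radius $\eps$. We shall deduce \eqref{int}. Put $R=\|\bar m\|_T+n$, $M=(2+(1+R+\eps)n)/T$, and
\[
\psi_{z,w}(b)=\frac{\eps|w|+\ip{w}{b-z}}{1+|z|},\qquad (z,w)\in A,\quad b\in\HH .
\]

\textbf{Step 1.} Take finitely many $(z_i,w_i)\in A$ and weights $\alpha_i\ge0$ with sum $1$. We show that $\sum\alpha_i\psi_{z_i,w_i}(b)\le M$ for some $b$ with $|b|\le R$.

Divide $[0,T]$ into $L$ equal cells, and each cell into intervals of relative lengths $\alpha_i$. On the $i$th interval of each cell put $z(r)=z_i$ and $\zeta(r)=w_i/(1+|z_i|)$. By density there is $m\in\mathcal C_n$ in the ball with
\[
\int_0^T\ip{m-\bar m}{\zeta}\,dr\ge\eps\int_0^T|\zeta|\,dr-1 .
\]
Its solution satisfies $\|x\|_T\le R+\eps$. Using $dk\in A(x)(dt)$ on each small interval, we find
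\[
\int_0^T\ip{x_r-z(r)}{\zeta(r)}\,dr\le\int_0^T\frac{\ip{x_r-z(r)}{dk_r}}{1+|z(r)|}\le(1+R+\eps)n .
\]
Let $y=\bar m-k$ and let $b$ be its mean on $[0,T]$, so that $|b|\le R$. Since $\zeta$ has the same mean on all cells,
\[
\Big|\int_0^T\ip{y-b}{\zeta}\,dr\Big|\le2T\max_i|w_i|\Big(\max_{\text{cells }I}\OO_{\bar m}(I)+\frac nL\Big).
\]
This is at most $1$ if $L$ was chosen large enough. As $x=(m-\bar m)+y$, the three inequalities give
\[
T\sum_i\alpha_i\psi_{z_i,w_i}(b)=\int_0^T\big(\eps|\zeta|+\ip{b-z(r)}{\zeta}\big)\,dr\le TM .
\]

\textbf{Step 2.} For $d$ given pairs $(z_i,w_i)$, the image of $\{|b|\le R\}$ under $(\psi_{z_i,w_i})_{i\le d}$ is a compact convex subset of $\RR^d$. It meets $(-\infty,M]^d$, since a strictly separating functional would have nonnegative coefficients and contradict Step 1. By weak compactness of the ball, there is one $b$ such that
\[
\eps|w|\le\ip{w}{z-b}+M(1+|z|)\qquad\text{for all }(z,w)\in A .
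\]
Let $|u-b|<\eps$ and take $(z,w)=(J_\eta u,A_\eta u)$. Since $z=u-\eta w$, we get
$(\eps-|u-b|)|A_\eta u|\le M(1+|J_\eta u|)$. So $A_\eta u$ is bounded as $\eta\to0$, and $u\in\Dom(A)$.

The last assertion follows from Baire's theorem and Corollary \ref{cor:cases}$(j)$.
\end{proof}

\subsection{Explosive inputs}

In this subsection $\dim\HH=\infty$ and $\Pi$ is the orthogonal projection on $K$. We call $m\in\DD$, with $m_0\in K$, \emph{explosive} if $\|x^n\|_T\to\infty$ whenever $x^n$ are the elementary solutions for step functions $h^n$ with $h^n_0\in K$ and $\|h^n-m\|_T\to0$. This property does not refer to Definition \ref{def:sol}.

\begin{theorem}\label{thm:expl}
Let $\omega$ be a modulus.
\begin{itemize}
\item[$(j)$] If $(\mathrm D)$ fails, the normal cone of $K=\{u\in L^2(\RR):u\ge0\}$ has an explosive input satisfying \eqref{mod} with $\tau_t=t$.
\item[$(jj)$] If $(\mathrm L)$ fails, some linear maximal monotone operator has an explosive input satisfying \eqref{mod} with $\tau_t=t$.
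\item[$(jjj)$] If $(\mathrm L)$ fails, some subdifferential has an explosive input satisfying \eqref{mod} with some clock.
\end{itemize}
\end{theorem}

In particular, the positive cone has a $\frac12$-H\"older explosive input, so $p=2$ is excluded in Corollary \ref{cor:cases}$(jj)$. A subdifferential may have an explosive input of finite $p$-variation for every $p>1$.

The example in $(j)$ is of the kind known from the theory of sample continuity of square-integrable processes \cite{HK}, and its scales are selected by Oskolkov's device \cite{Os}. The potential in $(jjj)$ is a variant of Baillon's example of a gradient flow that converges only weakly \cite{Bai}.

\begin{proof}
In all three cases $\omega(\delta)/\delta$ increases to $\infty$ as $\delta\searrow0$.

$(j)$ Put $\delta_0=1$ and let $\delta_{i+1}$ be the largest $\delta$ such that
\[
\omega(\delta)\le\tfrac12\omega(\delta_i)\qquad\text{and}\qquad\omega(\delta)/\delta\ge2\omega(\delta_i)/\delta_i .
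\]
Then $\delta_{i+1}\le\delta_i/4$, and one of the two inequalities is an equality at $\delta_{i+1}$. Let $\gamma_i=\omega(\delta_i)\delta_i^{-1/2}$. The integral of $\omega(\delta)\delta^{-3/2}$ over $[\delta_{i+1},\delta_i]$ is at most $4\gamma_{i+1}$ in the first case and at most $4\gamma_i$ in the second. Hence $\sum\gamma_i=\infty$. Define
\[
f(\xi)=\sum_{i\ge0}\gamma_i\,(1-|\xi|/\delta_i)^+ .
\]
The $i$th term has $L^2$ norm at most $\omega(\delta_i)$, so $f\in L^2(\RR)$. Moreover $f$ is finite off $0$ and $f(\xi)\to\infty$ as $\xi\to0$. For $s>0$,
\[
\|f-f(\cdot-s)\|_{L^2}\le2\sum_i\omega(\delta_i)\min(1,s/\delta_i)\le8\omega(s),
\]
because the sums over $\delta_i\le s$ and over $\delta_i>s$ are each dominated by a geometric series with first term $\omega(s)$ and ratio $\frac12$. So $m_t=\frac18(f-f(\cdot-t))$ satisfies \eqref{mod} with $\tau_t=t$.

Here $\Pi(u)=u^+$. By induction on the jumps, the elementary solution is $x_t=h_t+\max_{s\le t}h_s^-$, the maximum being pointwise in $\xi$. If $h^n\to m$ uniformly, then for every finite $F\subset[0,T]$,
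\[
\liminf_n\|x^n_T-h^n_T\|_{L^2}\ge\big\|\max_{t\in F}m_t^-\big\|_{L^2}.
\]
As $F$ increases to $\mathbb Q\cap[0,T]$, the function on the right increases to $+\infty$ at every $\xi\in(0,T)$. By monotone convergence, $m$ is explosive.

For the other two cases we use orthogonal sums. Let $\HH=\bigoplus_{l\ge1}\HH_l$ and $A=\bigoplus A_l$, where $\dim\HH_l<\infty$ and $A_l$ is maximal monotone, satisfies \eqref{int}, and has $0\in A_l0$. The semigroup and $\Pi$ act componentwise. Suppose that c\`adl\`ag inputs $m^l$ in $\HH_l$ and their solutions $x^l$ satisfy
\begin{equation}\label{blocks}
m^l_0=0,\qquad|m^l_t-m^l_s|\le2^{-l}\omega(\tau_t-\tau_s),\qquad\sup_l\|x^l\|_T=\infty .
\end{equation}
Then $m=\sum m^l$ is c\`adl\`ag and satisfies \eqref{mod}. It is explosive, because by Theorem \ref{thm:main} the $l$th components of the elementary solutions converge uniformly to $x^l$.

$(jj)$ Take $\HH_l=\mathbb C$, $A_lu=\mathrm iu/\delta_l$ and $m^l_t=\eps_l(e^{-\mathrm it/\delta_l}-1)$. Here $\eps_l=2^{-l-1}\omega(\delta_l)$, and the $\delta_l$ are now chosen so that $\eps_l/\delta_l\to\infty$. By concavity,
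\[
|m^l_t-m^l_s|\le2\eps_l\min(1,|t-s|/\delta_l)\le2^{-l}\omega(|t-s|).
\]
The solution is $x^l_t=-\mathrm i(\eps_lt/\delta_l)e^{-\mathrm it/\delta_l}$, so \eqref{blocks} holds.

$(jjj)$ Fix $n\ge2$. The function $f(\xi,\zeta)=(\xi^+)^n(1+\zeta)^{1-n}$ is $C^1$ and convex for $\zeta>-1$, being the perspective of $(\xi^+)^n$. Its gradient vanishes when $\xi=0$. Start its gradient flow at $(\rho,0)$, where $\rho\in\{1,\dots,n\}$. The quantity $(n-1)\xi^2+n(1+\zeta)^2$ is conserved, $\xi$ decreases to $0$, and $\zeta$ increases to
\[
\zeta_\rho=\sqrt{1+(1-1/n)\rho^2}-1\in[\rho-2,\rho].
\]
Let $\theta>0$ be a time at which each of these $n$ trajectories is within $1$ of its limit, and let $M=\max_{0\le\xi\le n}|\nabla f(\xi,0)|$. On $\RR^{n+1}$, with basis $e_0,\dots,e_n$, define
\[
\varphi(u)=\sum_{i=0}^{n-1}\beta_if(u_i,u_{i+1}),\qquad\beta_{i+1}=\frac{\beta_i}{nM\theta},
\]
if all $u_i\ge-\frac12$, and $\varphi(u)=+\infty$ otherwise. Put $t_0=T/2$ and $t_{i+1}=t_i+\theta/\beta_i$, with $\beta_0$ so large that $t_n<T$.

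Define a path $y$ as follows. It is $0$ before $t_0$. On $[t_i,t_{i+1})$ it starts at $(i+1)e_i$ and follows the gradient flow of the single term $\beta_if(u_i,u_{i+1})$. From $t_n$ on it equals $(n+1)e_n$. Let $h$ be the step function with $h_0=0$ and the same jumps as $y$. Each jump has norm at most $4$, and jumps whose indices differ by at least $2$ are orthogonal. So a sum of $j$ consecutive jumps has norm at most $6\sqrt j$.

On $(t_i,t_{i+1})$, only the terms $i$ and $i+1$ of $\varphi$ can have nonzero gradient at $y$. Thus $|\dot y+\nabla\varphi(y)|\le M\beta_{i+1}$ there, and the integral of this error over $[0,T]$ is at most $1$. Let $x$ be the elementary solution for $\partial\varphi$ and $h$. The distance $|x-y|$ does not increase at jumps, since $\Pi$ is nonexpansive and fixes $y_{t_i}$. By \eqref{contr}, $\|x-y\|_T\le1$. Hence $|x_T|\ge n$.

For the $l$th block put $\eps=l/n$, $\varphi_l(u)=\eps^2\varphi(u/\eps)$ and $m^l=\eps h$. Then $x^l=\eps x$ and $|x^l_T|\ge l$. Let the clock $\tau^l$ start at $0$ and jump by $2^{-l}/(n+1)$ at each $t_i$. With $\delta=\tau^l_t-\tau^l_s$,
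\[
|m^l_t-m^l_s|\le12\,l\min\big(2^l\delta,\ n^{-1/2}\big).
\]
Choose $\delta_*>0$ such that $12\,l\,2^l\delta\le2^{-l}\omega(\delta)$ for $\delta\le\delta_*$, and then $n=n(l)$ such that $12\,l\,n^{-1/2}\le2^{-l}\omega(\delta_*)$. Then \eqref{blocks} holds with $\tau=\sum\tau^l$. Finally $\varphi_l\ge0=\varphi_l(0)$, so $\bigoplus\partial\varphi_l$ is the subdifferential of $u\mapsto\sum\varphi_l(u^l)$.
\end{proof}

\section{Annexes}

\subsection{Maximal monotone operators}\label{ann:mm}

We use the following facts from \cite[Chapters II and III]{Br}. The set $K$ is convex, and $A$ is locally bounded on $\Int\Dom(A)$. For $\eta>0$ let $J_\eta=(I+\eta A)^{-1}$ and $A_\eta=(I-J_\eta)/\eta$. Then $(J_\eta u,A_\eta u)\in A$. As $\eta\to0$, $J_\eta u$ tends to the orthogonal projection of $u$ on $K$, and $A_\eta u$ stays bounded if and only if $u\in\Dom(A)$.

The operator $-A$ generates a continuous semigroup $S(t)$ of nonexpansive maps of $K$. Let $A^0u$ be the element of least norm of $Au$. For $u\in\Dom(A)$, the path $y_t=S(t)u$ is Lipschitz and stays in $\Dom(A)$, the function $A^0y_t$ is bounded and right continuous, and $\dot y=-A^0y$ a.e. Finally, if $y$ is any absolutely continuous solution of $\dot y+Ay\ni b$, with $b$ integrable, then
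\begin{equation}\label{contr}
|y_t-S(t)u|\le|y_0-u|+\int_0^t|b_r|\,dr,\qquad u\in K .
\end{equation}

\subsection{The integral}

For $s\le t$ write $k^{s,t}_r=k_{(r\vee s)\wedge t}$.

\begin{lemma}\label{lem:integral}
Let $m\in\MM$ and $k\in\DD$ with $N(k)<\infty$. Then the limit
\[
\int_s^t\ip m{dk}:=\lim_{n\to\infty}\sum_{t_i\in\pi_n\setminus\{0\}}\ip{m_{t_i}}{k^{s,t}_{t_i}-k^{s,t}_{t_{i-1}}}
\]
exists. It is bilinear, additive in the interval, and equal to the Lebesgue--Stieltjes integral over $(s,t]$ if $\Var(k)<\infty$. Moreover:
\begin{itemize}
\item[$(j)$] $|\int_s^t\ip m{dk}|\le\|m\|_*N(k)$;
\item[$(jj)$] $t\mapsto\int_0^t\ip m{dk}$ is c\`adl\`ag, with jumps $\ip{m_t}{\Delta k_t}$;
\item[$(jjj)$] if $m^n\in\MM$, $k^n\in\DD$, $\|m^n-m\|_*\to0$, $\|k^n-k\|_T\to0$ and $\sup_nN(k^n)<\infty$, then $\int_s^t\ip{m^n}{dk^n}\to\int_s^t\ip m{dk}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa$ be the step function that agrees with $k^{s,t}$ on $\pi_n$ and is constant on each $[t_{i-1},t_i)$. The $n$th sum is $\sum_r\ip{m_r}{\Delta\kappa_r}$. We check that $N(\kappa)\le N(k)$. Stopping and sampling do not increase $\Var_q$, $V_2$, or the oscillation on an interval of $\pi_j$ with $j\le n$. If $\nu=1$ and $j>n$, the sum of the squared oscillations of $\kappa$ over $\pi_j$ equals $\sum|\Delta\kappa_r|^2\le[k]^2$. So the sums are bounded in absolute value by $\|m\|_*N(k)$.

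For a step function $h$ in place of $m$, summation by parts shows that they converge to
\begin{equation}\label{parts}
\ip{h_t}{k_t}-\ip{h_s}{k_s}-\sum_{s<r\le t}\ip{\Delta h_r}{k_{r-}} .
\end{equation}
By density the limit exists for all $m\in\MM$, and $(j)$ holds. The sums are bilinear and additive, and the identification for $\Var(k)<\infty$ follows by dominated convergence. For a fixed step integrand, $(jj)$ and the continuity in $k$ are read from \eqref{parts}. Approximating $m$ by step functions and using $(j)$ gives $(jj)$ and $(jjj)$ in general.
\end{proof}

\subsection{The space of inputs}\label{ann:inputs}

\begin{proof}[Proof of Proposition \ref{prop:inputs}]
Let $h\in\DD$ have bounded variation and let $\{t_i\}\in\PP$. For a step function $\kappa$,
\[
\int_{t_{i-1}}^{t_i}\ip h{d\kappa}=\ip{h_{t_i}}{\kappa_{t_i}-\kappa_{t_{i-1}}}-\int_{(t_{i-1},t_i]}\ip{\kappa_{r-}-\kappa_{t_{i-1}}}{dh_r}.
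\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{atom}
\|h\|_*^2\le\sum_{i\ge1}\big(|h_{t_i}|+\Var(h;[t_{i-1},t_i])\big)^2 .
\end{equation}
In particular, if $h$ is constant on each $[t_{i-1},t_i)$, then
\begin{equation}\label{atom2}
\|h\|_*\le3\Big(\sum_{i\ge0}|h_{t_i}|^2\Big)^{1/2}.
\end{equation}

$(j)$ We have $\|h\|_*\le\sup_t\|h_t\|_X$, and a c\`adl\`ag function with values in $X$ is a uniform limit in $X$ of step functions.

$(jj)$ By \eqref{atom} for $\pi_0$, $\|h\|_*\le|h_T|+\Var(h)$. Hence the pure jump part of $m$ is in $\MM$. We may thus assume that $m$ is continuous with values in $\HH_0$. Let $P_n$ be the orthogonal projection on the span of $z_2-z_1,\dots,z_n-z_1$. This finite-dimensional space lies in $X$, so $P_nm\in\MM$ by $(j)$. Write $dm=\rho\,|dm|$ with $\rho\in\HH_0$ and $|\rho|=1$. Then $\Var(m-P_nm)=\int|\rho-P_n\rho|\,|dm|\to0$, and $P_nm_T\to m_T$.

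$(jjj)$ Let $\Var(m)<\infty$ and $\eps>0$. After subtracting a step function we may assume, without increasing the variation, that all jumps have norm at most $\eps$. For large $n$, the variations $V^i$ of $m$ on the intervals of $\pi_n$ are then at most $2\eps$. Let $h$ be the step function obtained by sampling $m$ on $\pi_n$. By \eqref{atom},
\[
\|m-h\|_*^2\le4\sum_i(V^i)^2\le8\eps\Var(m).
\]

Now let $m\in B^{1/2}_{2,1}$. Let $h^n$ equal the mean of $m$ on each interval $[t_{i-1},t_i)$ of $\pi_n$, with $h^n_T=h^n_{T-}$. With $\delta=T2^{-n}$,
\[
\|h^{n+1}-h^n\|_{L^2}^2\le\|m-h^n\|_{L^2}^2=\frac1{2\delta}\sum_i\iint_{[t_{i-1},t_i]^2}|m_t-m_s|^2\,ds\,dt\le\omega_2(\delta)^2 .
\]
By \eqref{atom2}, $\|h^{n+1}-h^n\|_*\le C2^{n/2}\omega_2(T2^{-n})$, which is summable. Since $h^n\to m$ pointwise, lower semicontinuity gives
\begin{equation}\label{tail}
\|m-h^n\|_*\le\sum_{j\ge n}\|h^{j+1}-h^j\|_*\longrightarrow0 .
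\end{equation}

$(jv)$ As $m$ is right continuous, we may replace $\tau_t$ by $\tau_{t+}$ for $t<T$. The nonempty sets $\{t:i2^{-n}\le\tau_t<(i+1)2^{-n}\}$ are then intervals containing their left endpoints, and there are at most $1+2^n\tau_T$ of them. On each, let $h^n$ be the value of $m$ at the left endpoint. Both $\|m-h^n\|_T$ and $\|h^{n+1}-h^n\|_T$ are at most $\omega(2^{-n})$. By \eqref{atom2},
\[
\|h^{n+1}-h^n\|_*\le3(2+2^{n+1}\tau_T)^{1/2}\,\omega(2^{-n}).
\]
This is summable under $(\mathrm D)$, and \eqref{tail} applies.

Finally let $0<V_p(m)<\infty$, with $1\le p<2$. Then \eqref{mod} holds with $\omega(\delta)=\delta^{1/p}$ and $\tau_t=V_p(m^{0,t})^p$. The functions $h^n$ just constructed sample $m$, so $h^n_0=m_0$ and $V_p(h^n)\le V_p(m)$. By homogeneity we may assume $\tau_T=\frac12$. Then $h^0\equiv m_0$, and the inequality in \eqref{tail} with $n=0$ bounds $\|m-m_0\|_*$ by a constant depending only on $p$.
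\end{proof}

\begin{thebibliography}{99}
\bibitem{Bai} J.-B. Baillon, Un exemple concernant le comportement asymptotique de la solution du probl\`eme $du/dt+\partial\varphi(u)\ni0$, J. Funct. Anal. 28 (1978), 369--376.
\bibitem{Bar} V. Barbu, \emph{Nonlinear Differential Equations of Monotone Types in Banach Spaces}, Springer, 2010.
\bibitem{BR} V. Barbu, A. R\u a\c scanu, Parabolic variational inequalities with singular inputs, Differential Integral Equations 10 (1997), 67--83.
\bibitem{BW} F. Bechtold, J. Wichmann, On Young regimes for locally monotone SPDEs, arXiv:2405.01523.
\bibitem{Be} Ph. B\'enilan, \emph{\'Equations d'\'evolution dans un espace de Banach quelconque et applications}, Th\`ese, Orsay, 1972.
\bibitem{Br} H. Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{CMR} C. Castaing, N. Marie, P. Raynaud de Fitte, Sweeping processes perturbed by rough signals, arXiv:1702.06495.
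\bibitem{Ce} E. C\'epa, Probl\`eme de Skorohod multivoque, Ann. Probab. 26 (1998), 500--532.
\bibitem{FS} A. Falkowski, L. S\l omi\'nski, SDEs with constraints driven by processes with bounded $p$-variation, arXiv:1405.3853.
\bibitem{GPS} J. G. Garrido, P. P\'erez-Aros, M. Staudigl, Stochastic differential inclusions driven by maximal monotone operators with empty interiors, arXiv:2602.23145.
\bibitem{HHK} M. Hadac, S. Herr, H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.
\bibitem{HK} M. G. Hahn, M. J. Klass, Sample-continuity of square-integrable processes, Ann. Probab. 5 (1977), 361--370.
\bibitem{KMR} P. Krej\v c\'\i, G. A. Monteiro, V. Recupero, Non-convex sweeping processes in the space of regulated functions, arXiv:2005.08615.
\bibitem{MRST} L. Maticiuc, A. R\u a\c scanu, L. S\l omi\'nski, M. Topolewski, C\`adl\`ag Skorokhod problem driven by a maximal monotone operator, J. Math. Anal. Appl. 429 (2015), 1305--1346.
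\bibitem{Mo} J. J. Moreau, Evolution problem associated with a moving convex set in a Hilbert space, J. Differential Equations 26 (1977), 347--374.
\bibitem{Os} K. I. Oskolkov, Approximation properties of summable functions on sets of full measure, Mat. Sb. 103 (1977), 563--589.
\bibitem{Ra} A. R\u a\c scanu, Deterministic and stochastic differential equations in Hilbert spaces involving multivalued maximal monotone operators, Panamer. Math. J. 6 (1996), no. 3, 83--119; arXiv:1402.0748.
\bibitem{RS} V. Recupero, F. Santambrogio, Sweeping processes with prescribed behaviour on jumps, arXiv:1707.09765.
\bibitem{Ta} H. Tanaka, Stochastic differential equations with reflecting boundary condition in convex regions, Hiroshima Math. J. 9 (1979), 163--177.
\bibitem{Yo} L. C. Young, An inequality of the H\"older type, connected with Stieltjes integration, Acta Math. 67 (1936), 251--282.
\end{thebibliography}

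\end{document}
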